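\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{{\sf E}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\T}{{\cal T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{Negative correlation, negative association\\ and rank sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kahn and Neiman showed that a measure on $\{0,1\}^n$ that is negatively associated under every external field need not have a unimodal rank sequence. We show that the nonzero terms of this sequence can come in any order. We also disprove Pemantle's conjecture that Rayleigh measures are negatively associated, and show that negative regression under every external field lies strictly between the Rayleigh property and negative association under every external field. Finally, contrary to a conjecture of Kahn and Neiman, the Feder--Mihail property can fail both for Rayleigh measures and for uniform random forests.
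\end{abstract}

\section{Introduction}

Pemantle \cite{Pem} conjectured that several natural notions of negative dependence coincide, and that each of them forces the number of ones to have a log-concave distribution. Borcea, Br\"and\'en and Liggett \cite{BBL} and Kahn and Neiman \cite{KN} gave counterexamples to the log-concavity conjectures, and proved the equivalences in special cases. Here we strengthen the main counterexample of \cite{KN} and show that the conjectured equivalences are all false. This introduction states the results, each with its background.

\medskip
We consider probability measures $\mu$ on $\Omega_n=\{0,1\}^n$, and write $|x|=\sum x_i$. For events $\A,\B$, the notation $\A\downarrow\B$ means $\mu(\A\B)\le\mu(\A)\mu(\B)$. We abbreviate the event $\{x_i=1\}$ to $i$. Say that $\mu$ is
\begin{itemize}
\item NC if $i\downarrow j$ for all $i\ne j$;
\item NR if $i\downarrow\B$ for every increasing $\B$ not depending on $x_i$;
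\item NA ({\em negatively associated}) if $\A\downarrow\B$ for all increasing $\A,\B$ depending on disjoint sets of coordinates.
\end{itemize}
Thus NA implies NR, which implies NC. Imposing the {\em external field} $h\in\R^n$ produces the measure
$$\mu^h(x)\propto\mu(x)e^{h\cdot x}.$$
We say $\mu$ is NC+, NR+ or NA+ if every $\mu^h$ has the corresponding property. We say it is CNC, CNR or CNA if the property holds after conditioning on the values of any set of variables. Conditioning is a limit of external fields, so each ``+'' property implies its conditional version.

NC+ measures are also called {\em Rayleigh} \cite{Wag}. In \cite{Pem} the properties NC+, NR+ and NA+ are called h-NLC+, JNRD+ and CNA+, and CNC and CNR are called h-NLC and JNRD (joint negative regression dependence); see \cite[Section 2.2]{Pem} and \cite[Proposition 2]{KN}.

\mn
{\em Rank sequences}

The {\em rank sequence} of $\mu$ is $(\mu(|x|=i))_{i=0}^n$. It is {\em ultra-log-concave} (ULC) if it has no internal zeros and becomes a log-concave sequence when its $i$th term is divided by $\binom ni$. Pemantle conjectured that NA+ implies ULC, and he and Wagner \cite{Wag} conjectured the same for NC+. The first counterexample, in \cite{BBL}, is still log-concave. Markstr\"om \cite{Mark} showed that NA does not imply unimodality, and Kahn and Neiman \cite[Theorem 6]{KN} showed that NA+ does not either. Their rank sequences have three nonzero terms, the middle one being the smallest.

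We show that there is no restriction on the order of the nonzero terms. Call $\mu$ {\em exchangeable} if it is invariant under permutations of the variables, and {\em almost exchangeable} if it is invariant under the permutations fixing one specified variable.

\begin{thm}\label{Trank}
For each $m\ge2$ there is an $\eps>0$ with the following property. For any $r_1,\ldots,r_m\in[1-\eps,1+\eps]$ there is an almost exchangeable NA+ measure whose rank sequence is proportional to
$$(0,\ldots,0,r_1,\ldots,r_m,0,\ldots,0).$$
\end{thm}

So the nonzero terms can be ordered according to any permutation, with any pattern of ties. There can be any number of modes, or the sequence can be strictly log-convex throughout an arbitrarily long support. The statement about orderings is modelled on a theorem of Alavi, Malde, Schwenk and Erd\H os \cite{AMSE} on independent sets in graphs.

Theorem \ref{Trank} is proved in Section \ref{Sae}. We have not been able to decide whether {\em every} positive sequence occurs in this way for some NA+ measure. We do not even know whether $r_i^2/(r_{i-1}r_{i+1})$ can be arbitrarily small.

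\mn
{\em Negative association}

The FKG inequality deduces positive association from a condition on pairs of variables. The following was proposed as a negative counterpart in \cite[Conjectures 2 and 3]{Pem}; see also \cite[Conjecture 3]{KN}.

\begin{conj}[Pemantle]\label{Cpem}
The properties NC+, NR+ and NA+ are equivalent, and so are the properties CNC, CNR and CNA. In particular, every Rayleigh measure is NA.
\end{conj}

This is true for measures supported on a single level, by the argument of Feder and Mihail \cite{FM}. It is also true for exchangeable measures \cite{Pem} and almost exchangeable measures \cite{BBL,KN}, and the ``strongly Rayleigh'' measures of \cite{BBL} are NA+. Our main result is that none of the equivalences holds in general.

\begin{thm}\label{Tmain}
{\rm (a)} There is an NC+ measure that is not NR, and hence not NA.

\noindent
{\rm (b)} There is an NR+ measure that is not NA.
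\end{thm}

It is known that CNA does not imply NC+ \cite{Pem}, and that NA does not imply CNC \cite[Example 2.2]{BBL}. So Theorem \ref{Tmain} completes the picture: the only implications among our properties NA+, NR+, NC+, CNA, CNR, CNC and NA are those generated by the trivial ones,
$$
\begin{array}{ccccc}
\mbox{NA+}&\Rightarrow&\mbox{NR+}&\Rightarrow&\mbox{NC+}\\
\Downarrow&&\Downarrow&&\Downarrow\\
\mbox{CNA}&\Rightarrow&\mbox{CNR}&\Rightarrow&\mbox{CNC}\\
\Downarrow\\
\mbox{NA}
\end{array}
$$

The earlier work closest to (b) is that of Su and Hu \cite{SH}. Answering a question of Dubhashi and Ranjan \cite{DR}, they showed that negative regression dependence of a random vector does not imply NA. In (b) we require negative regression under every external field.

Part (a) is proved in Section \ref{Sctr}, and (b) is deduced from it in Section \ref{Snr}. The examples have full support. They are large, and we do not estimate the number of variables.

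\mn
{\em The Feder--Mihail property}

A measure is FM if every increasing event has nonnegative covariance with at least one variable. The argument of \cite{FM} shows that an NC+ measure is NA+ provided it remains FM under all external fields and conditionings \cite[Theorem 13]{KN}. Kahn and Neiman \cite[Conjecture 15]{KN} conjectured that FM holds for three classes: Rayleigh measures, weighted measures on the forests of a graph, and weighted measures on the independent sets of a matroid. The conjecture fails for all three.

\begin{thm}\label{Tfm}
{\rm (a)} There is a Rayleigh measure that is not FM.

\noindent
{\rm (b)} There is a finite simple graph for which uniform measure on the acyclic sets of edges is not FM.
\end{thm}

Part (a) follows from Theorem \ref{Tmain}(a) and the result just quoted, since external fields and conditioning preserve NC+. Part (b) is proved in Section \ref{Sforest}. It leaves open the well-known conjecture that uniform forest measures are NC, or even NA.

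\section{Almost exchangeable measures}\label{Sae}

We use two known results.
\begin{itemize}
\item[(E1)] An exchangeable measure with a ULC rank sequence is NC+ \cite[Theorem 2.7]{Pem}.
\item[(E2)] An almost exchangeable NC+ measure is NA+ \cite[Corollary 6.6]{BBL}, \cite[Theorem 4]{KN}.
\end{itemize}
As in \cite{BBL} and \cite{KN}, these reduce the problem to finding a suitable pair of sequences.

\begin{lemma}\label{Lseq}
For $m\ge2$ there are sequences $0=a_0<a_1<\cdots<a_m$ and $b_0>b_1>\cdots>b_m=0$ such that $a_i+b_{i-1}=m+1$ for $1\le i\le m$, and such that for each $t\in[0,1]$ the sequence $c=(1-t)a+tb$ satisfies
\begin{equation}\label{slc}
c_i^2>c_{i-1}c_{i+1}\qquad(1\le i\le m-1).
\end{equation}
\end{lemma}

\begin{proof}
For a small $\delta>0$, set
$$a_i=i+\delta\big(i^3-(m+1)^2i\big)\quad(0\le i\le m+1),\qquad b_i=m+1-a_{i+1}\quad(0\le i\le m).$$
Everything except (\ref{slc}) is clear. Put $s=1-2t$. With implied constants depending only on $m$, we have $c_i=m/2+O(|s|+\delta)$ and $c_{i+1}-c_i=s+O(\delta)$, while
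$$c_{i+1}-2c_i+c_{i-1}=6\delta(si-t)=-3\delta+O(\delta|s|).$$
Hence
\begin{align*}
c_i^2-c_{i-1}c_{i+1}&=(c_{i+1}-c_i)(c_i-c_{i-1})-c_i(c_{i+1}-2c_i+c_{i-1})\\
&=s^2+3m\delta/2+O(\delta|s|+\delta^2)\ \ge\ 3m\delta/2-O(\delta^2),
\end{align*}
which is positive for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trank}]
Take $a,b$ from Lemma \ref{Lseq}, and replace $a_i$ by $(m+1)r_i-b_{i-1}$ for $1\le i\le m$. If $\eps$ is small, then $a$ is still strictly increasing, and by compactness there is a $\zeta>0$ with $c_i^2\ge(1+\zeta)c_{i-1}c_{i+1}$ for all $t\in[0,1]$ and $1\le i\le m-1$. Choose $n\ge m$ so large that, for these $i$,
$$\binom{2n}{n+i}^2\le(1+\zeta)\binom{2n}{n+i-1}\binom{2n}{n+i+1}.$$
Our variables are $x_0,x_1,\ldots,x_{2n}$, and we write $S=x_1+\cdots+x_{2n}$. Let
$$\mu(x)\propto\big((1-x_0)a_i+x_0b_i\big)\binom{2n}{n+i}^{-1}\qquad\mbox{if } S=n+i,\ \ 0\le i\le m,$$
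and let $\mu(x)=0$ otherwise. Level $n+i$ has mass proportional to $a_i+b_{i-1}=(m+1)r_i$ for $1\le i\le m$. The other levels have mass zero, since $a_0=b_m=0$.

By (E2) it remains to show that each $\mu^h$ is NC. If we impose the field on $x_0$ only and then sum over $x_0$, we get an exchangeable measure. Its rank sequence is a shifted multiple of one of the sequences $c$, and is ULC by the choice of $n$. So (E1) gives $j\downarrow j'$ under $\mu^h$ for distinct $j,j'\ge1$.

Now consider $x_0$ and $x_j$. Under $\mu^h$ they are conditionally independent given $S$. The function
$$\E[x_0\mid S=n+i]=\frac{e^{h_0}b_i}{a_i+e^{h_0}b_i}$$
decreases in $i$. Given $S$, the law of $(x_1,\ldots,x_{2n})$ is a fixed product measure conditioned on its sum, so $\E[x_j\mid S]$ increases in $S$ by Newton's inequalities. Chebyshev's association inequality now gives $0\downarrow j$.
\end{proof}

\section{The main counterexample}\label{Sctr}

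In this section and the next, all measures have full support. An event is {\em nontrivial} if neither it nor its complement is empty. For nontrivial events $\A,\B$ depending on disjoint sets of coordinates, set
$$L_\mu(\A,\B)=\log\frac{\mu(\A\B)\,\mu(\bar\A\bar\B)}{\mu(\A\bar\B)\,\mu(\bar\A\B)},$$
so that $\A\downarrow\B$ if and only if $L_\mu(\A,\B)\le0$. Call $\mu$ {\em strictly NC+} if $L_{\mu^h}(i,j)$ is bounded above by a negative constant, uniformly in $h$ and $i\ne j$.

Suppose $\mu'\propto\mu e^f$, where $\|f\|:=\max|f|\le1$. Then $|L_{\mu'}-L_\mu|\le4\|f\|$, and
\begin{equation}\label{pert}
\begin{split}
L_{\mu'}(\A,\B)-L_\mu(\A,\B)={}&\E_\mu[f|\A\B]-\E_\mu[f|\A\bar\B]\\
&-\E_\mu[f|\bar\A\B]+\E_\mu[f|\bar\A\bar\B]+O(\|f\|^2).
\end{split}
\end{equation}
The implied constant is absolute, so these estimates hold uniformly over external fields. With $\mu$ understood and $\A$ nontrivial, we also write
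$$D^h_\A(f)=\E_{\mu^h}[f|\A]-\E_{\mu^h}[f|\bar\A]=\frac{\Cov_{\mu^h}(f,{\bf 1}_\A)}{\mu^h(\A)\,\mu^h(\bar\A)}.$$

Most of the work goes into the next statement.

\begin{prop}\label{Pkey}
There are a strictly NC+ measure $\mu$, a function $G$ and a nontrivial increasing event $\A$ such that
$$\inf_{h,i}D^h_i(G)>0\qquad\mbox{and}\qquad D^0_\A(G)<0.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{Tmain}(a)]
Add a variable $x_0$, and let $\lambda(x_0,x)\propto\mu(x)e^{-\delta x_0G(x)}$. Compare $\lambda$ with the measure given by $\delta=0$. By (\ref{pert}), under any field $(h_0,h)$ we have
$$L(i,j)=L_{\mu^h}(i,j)+O(\delta),\qquad L(0,\B)=-\delta D^h_\B(G)+O(\delta^2)$$
for distinct $i,j\ne0$ and every nontrivial event $\B$ determined by $x$. So for small $\delta>0$ the measure $\lambda$ is strictly NC+, while $L_\lambda(0,\A)>0$.
\end{proof}

The idea behind Proposition \ref{Pkey} is as follows. We build two increasing, approximately Gaussian statistics $X$ and $Y$ from the same variables, and make them negatively correlated. The function $G$ is a linear combination of them that is almost uncorrelated with $Y$, minus a small multiple of a smoothed step function of $Y$. The event $\{Y>0\}$ detects the step. A single variable can detect it only under a field that concentrates $Y$ near the step. But any such field also lowers the variance of $X$, and this gains more than the step loses.

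\mn
{\em One block}

There are three parameters: a large integer $w$, then $\gamma>0$ small in terms of $w$, and then $N$ large in terms of both. The notation $o(\cdot)$ always refers to $w\to\infty$, and is uniform in all later choices. Arrows denote limits as $N\to\infty$. Set
$$k=w2^w,\qquad\eps=w^{-3},\qquad\beta=6w/\sqrt k=o(\eps),\qquad q=1-1/e.$$
Divide the coordinates of $\xi\in\Omega_k$ into $2^w$ ``tribes'' of size $w$, and let $\T$ be the event that some tribe is {\em full}, that is, consists entirely of ones. This is the tribes function of Ben-Or and Linial \cite{BL}. Define
$$P(\xi)=\frac1{\sqrt k}\sum_{i=1}^k(2\xi_i-1),\qquad Q=\frac{{\bf 1}_\T}{\sqrt{q(1-q)}},\qquad\nu(\xi)\propto e^{-\gamma P(\xi)^2}.$$
Call a measure on $\Omega_k$ {\em admissible} if it is proportional to $\nu^he^{-t(P+Q)}$ for some $h\in\R^k$ and $|t|\le\gamma^2$.

\begin{lemma}\label{Lblock}
If $\gamma$ is small enough in terms of $w$, then $\Var_\nu P=1+o(\eps)$ and $\nu(\T)=q+o(1)$, and every admissible $\pi$ has the following properties.
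\begin{itemize}
\item[\rm(a)] $L_\pi(i,j)\le-\gamma/k$ for all $i\ne j$.
\item[\rm(b)] For each $i$, the vector $d=\E_\pi[(P,Q)\mid\xi_i=1]-\E_\pi[(P,Q)\mid\xi_i=0]$ has $d_1\ge k^{-1/2}$ and $d_2\ge-2^{-w}$.
\item[\rm(c)] $\Var_\pi P\le1+\beta$ and $|\Cov_\pi(P,Q)|\le\beta$.
\item[\rm(d)] $\pi(\T)\ge q-w\sqrt{(1-\Var_\pi P)_+}-\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The measure $\pi$ is a product measure reweighted by $e^f$, where $f=-\gamma P^2-t(P+Q)$. The coefficient of $\xi_i\xi_j$ in $P^2$ is $8/k$. So (\ref{pert}) gives $L_\pi(i,j)=-8\gamma/k+O_w(\gamma^2)$, which proves (a).

The density of $\pi$ with respect to this product measure is $1+O_w(\gamma)$, uniformly in $h$, and this remains true after conditioning on a coordinate. It is therefore enough to prove the other assertions for product measures, with some room to spare.

Under uniform measure, $\Var P=1$ and $\Pr(\T)=1-(1-2^{-w})^{2^w}=q+o(1)$. This gives the assertions about $\nu$. Now take any product measure, and put $m_i=\E(2\xi_i-1)$. Then $d_1=2k^{-1/2}$, $d_2\ge0$ and $\Var P=1-k^{-1}\sum m_i^2\le1$. Also
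$$0\le\Cov(\xi_i,{\bf 1}_\T)\le\Pr(\xi_i=1\mbox{ and $i$ is pivotal for }\T).$$
A point of $\T$ has at most $w$ pivotal coordinates, since they all lie in any given full tribe. So these covariances sum to at most $w$, and $0\le\Cov(P,Q)\le5w/\sqrt k$. This proves (b) and (c).

Finally, a tribe $I$ is full with probability at least $2^{-w}(1-\sum_{i\in I}|m_i|)$. By Cauchy--Schwarz, the expected number $\ell$ of full tribes satisfies
$$\ell\ge1-\frac wk\sum_i|m_i|\ge1-w\sqrt{1-\Var P}.$$
Since $\Pr(\T)\ge1-e^{-\ell}\ge q\min\{\ell,1\}$, we get (d).
\end{proof}

\noindent
{\em The construction}

Write a point of $\Omega_{kN}$ as $x=(x^1,\ldots,x^N)$, with {\em blocks} $x^b\in\Omega_k$. Noting that $\E_\nu P=0$, put
$$X=\frac1{\sqrt N}\sum_bP(x^b),\qquad Y=\frac1{\sqrt N}\sum_b\big(Q(x^b)-\E_\nu Q\big).$$
Let $V(u)=\gamma^4\log\cosh(u/\gamma^2)$. We will use only that $V'''$ is bounded and
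$$|V'|\le\gamma^2,\qquad V'(0)=0,\qquad 0<V''\le V''(0)=1.$$
Let $g$ be the distribution function of a centered Gaussian of variance $2/9$. The objects in Proposition \ref{Pkey} are
\begin{gather*}
\mu(x)\propto\exp\Big\{-NV\Big(\frac{X+Y}{\sqrt N}\Big)\Big\}\prod_b\nu(x^b),\\
G=X+(1+\eps)(X+Y)-\eps g(Y),\qquad\A=\{Y>0\}.
\end{gather*}

\mn
{\em Gaussian limits}

To treat all fields at once, fix $w$ and $\gamma$, and consider any sequence of values of $N$ tending to infinity. For each $N$ take an arbitrary field $h=(h^1,\ldots,h^N)$ and arbitrary coordinates $i\ne j$.

We first recenter by an exponential tilt, as is usual for mean-field models. For $u\in\R$ let $\pi_b\propto\nu^{h^b}e^{-V'(u)(P+Q)}$, and let $\pi=\prod_b\pi_b$. Each $\pi_b$ is admissible. The map $u\mapsto\E_\pi(X+Y)/\sqrt N$ is continuous, and is bounded by a constant depending only on $w$. So it has a fixed point, and from now on $u$ is such a point. Put
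$$Z=(Z_1,Z_2)=(X,Y)-\E_\pi(X,Y).$$
Then $X+Y=u\sqrt N+Z_1+Z_2$, and therefore
\begin{equation}\label{tilt}
\mu^h\propto\psi_N(Z)\,\pi,\qquad\psi_N(z)=e^{-R_N(z_1+z_2)},
\end{equation}
where
$$R_N(t)=N\big[V(u+t/\sqrt N)-V(u)-V'(u)\,t/\sqrt N\big]\ge0.$$

After passing to a subsequence we may assume that
$$\frac1N\sum_b\begin{pmatrix}\Var_{\pi_b}P&\Cov_{\pi_b}(P,Q)\\ \Cov_{\pi_b}(P,Q)&\Var_{\pi_b}Q\end{pmatrix}\to\Sigma=\begin{pmatrix}A&B\\B&C\end{pmatrix},$$
that $y_N:=\E_\pi Y\to y\in[-\infty,\infty]$, and that $V''(u)\to\tau$. Since $u$ is bounded, $0<\tau\le1$. We may also assume that the vectors of Lemma \ref{Lblock}(b) for $i$ and $j$, each computed under the measure $\pi_b$ of its own block, converge to $d$ and $d'$. Lastly, we may assume that $i$ and $j$ are always in the same block or always in different blocks.

Set
$$K=1+\tau(A+2B+C),\qquad a=\tau(A+B),\qquad a'=\tau(B+C),$$
$$M=\frac1K\begin{pmatrix}1+a'&-a\\-a'&1+a\end{pmatrix},\qquad v=(M\Sigma)_{22}=C-\frac{\tau(B+C)^2}{K}.$$
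Let $\theta$ be the value at $y$ of the centered Gaussian density of variance $v+2/9$, with $\theta=0$ if $y$ is infinite. Thus
\begin{equation}\label{theta}
0\le\theta\le\big(2\pi(v+2/9)\big)^{-1/2}<1.
\end{equation}

\begin{lemma}\label{Llim}
Along the subsequence the following hold.
\begin{itemize}
\item[\rm(a)] If $i$ and $j$ are in the same block $b$, then $L_{\mu^h}(i,j)-L_{\pi_b}(i,j)\to0$.
\item[\rm(b)] If they are in different blocks, then $NL_{\mu^h}(i,j)\to-\tau(d_1+d_2)(d_1'+d_2')/K$.
\item[\rm(c)] $\sqrt N\,D^h_i(G)\to(\alpha_1d_1+\alpha_2d_2)/K$, where
$$\alpha_1=2+\eps+a'(1+\eps\theta),\qquad\alpha_2=1+\eps-a-\eps\theta(1+a).$$
\item[\rm(d)] Under $\mu^h$, the vector $Z$ has bounded moments of every order, and converges in law to the centered Gaussian with covariance $M\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be a centered, possibly degenerate, Gaussian vector with covariance $\Sigma$, and write $\hat f(z)=\E f(z+W)$. Let $\psi(z)=e^{-\tau(z_1+z_2)^2/2}$. Completing the square gives
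\begin{equation}\label{gauss}
\hat\psi(z)=K^{-1/2}e^{-\tau(z_1+z_2)^2/(2K)},\qquad\frac{\widehat{\psi f}(z)}{\hat\psi(z)}=\E f(Mz+W'),
\end{equation}
where $W'$ is centered Gaussian with covariance $M\Sigma$.

Say that functions $f_N$ on $\R^2$ converge {\em well} to $f$ if their derivatives of orders $0,1,2$ converge locally uniformly to those of $f$, and their derivatives of orders $0,1,2,3$ are bounded by a polynomial independent of $N$. We have $R_N\ge0$, $R_N(0)=R_N'(0)=0$, $R_N''(t)=V''(u+t/\sqrt N)$ and $R_N'''=O(N^{-1/2})$. So $\psi_N$ converges well to $\psi$. Up to an additive constant, $G$ equals $\Gamma_N(Z)$, where
$$\Gamma_N(z)=z_1+(1+\eps)(z_1+z_2)-\eps g(y_N+z_2).$$
Let $\Gamma$ be the same expression with $y$ in place of $y_N$; its last term is constant if $y$ is infinite. Then $\psi_N\Gamma_N$ converges well to $\psi\Gamma$.

Under $\pi$, the vector $\sqrt N Z$ is a sum of $N$ independent, centered, uniformly bounded vectors. So $Z$ converges in law to $W$, with bounded moments of every order. This remains true if one or two summands are omitted. Together with (\ref{tilt}) and (\ref{gauss}), this gives (d).

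Suppose $i$ and $j$ are in different blocks. Write $Z=Z'+(U+U')/\sqrt N$, where $U$ and $U'$ are the summands from these blocks. Let $f_N$ converge well to $f$, and put $f^{st}=\E_\pi[f_N(Z)\mid x_i=s,\ x_j=t]$. Expand $f_N$ to second order about $Z'$. The remainder has conditional expectation $O(N^{-3/2})$. Since $Z'$, $U$ and $U'$ are independent under each conditioning, we obtain
\begin{gather*}
f^{st}\to\hat f(0),\qquad\sqrt N(f^{10}-f^{00})\to\partial_d\hat f(0),\qquad\sqrt N(f^{01}-f^{00})\to\partial_{d'}\hat f(0),\\
N(f^{11}-f^{10}-f^{01}+f^{00})\to\partial_d\partial_{d'}\hat f(0).
\end{gather*}
Now take $f_N=\psi_N$. By (\ref{tilt}),
\begin{equation}\label{odds}
L_{\mu^h}(i,j)=L_\pi(i,j)+\log\frac{\psi^{11}\psi^{00}}{\psi^{10}\psi^{01}}.
\end{equation}
Here $L_\pi(i,j)=0$, so $NL_{\mu^h}(i,j)\to\partial_d\partial_{d'}\log\hat\psi(0)$. By (\ref{gauss}) this is (b). If $i$ and $j$ are in the same block, then (\ref{odds}) still holds, and omitting that block shows that each $\psi^{st}\to\hat\psi(0)>0$. This gives (a).

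For (c), omit only the block of $i$, and apply the same expansion to the numerator and denominator of
$$\E_{\mu^h}[\Gamma_N(Z)\mid x_i=s]=\frac{\E_\pi[(\psi_N\Gamma_N)(Z)\mid x_i=s]}{\E_\pi[\psi_N(Z)\mid x_i=s]}.$$
Using (\ref{gauss}), we find
$$\sqrt N\,D_i^h(G)\to\partial_d\big(\widehat{\psi\Gamma}/\hat\psi\big)(0)=\E\nabla\Gamma(W')\cdot Md=(2+\eps,\ 1+\eps-\eps\theta)\cdot Md,$$
which is the stated limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
We show that each of the three requirements holds for all sufficiently large $N$.

\mn
{\em Step 1: $\mu$ is strictly NC+.} Otherwise there are infinitely many $N$ for which we can choose $h,i,j$ with $L_{\mu^h}(i,j)\ge-N^{-2}$. Pass to a subsequence as above. If $i$ and $j$ are in the same block, this contradicts Lemmas \ref{Lblock}(a) and \ref{Llim}(a). If not, it contradicts Lemma \ref{Llim}(b), since $\tau>0$ and both $d_1+d_2$ and $d_1'+d_2'$ are at least $k^{-1/2}-2^{-w}>0$.

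\mn
{\em Step 2: $\inf_{h,i}D_i^h(G)>0$.} Arguing in the same way, we need only show that the limit in Lemma \ref{Llim}(c) is always positive. Lemma \ref{Lblock}(c) gives $A\le1+\beta$ and $|B|\le\beta$. Hence $-\beta\le a\le1+2\beta$ and $a'\ge-\beta$, so that $\alpha_1\ge1$ and $\alpha_2\le2$. It is thus enough to prove that $\alpha_2\ge0$, for then
$$\alpha_1d_1+\alpha_2d_2\ge k^{-1/2}-2\cdot2^{-w}>0.$$

If $a\le1-\eps$, then $\alpha_2\ge2\eps-2\eps\theta\ge0$ by (\ref{theta}). So suppose $a>1-\eps$. We claim that $\theta\le0.45$. This suffices, because $\beta=o(\eps)$ then gives
$$\alpha_2\ge\eps-2\beta-0.45\,\eps(2+2\beta)>0.$$

In proving the claim we may assume $y$ is finite. From $a>1-\eps$ we get $\tau=1+o(1)$ and $A\ge1-\eps-\beta$. So for large $N$,
$$\frac1N\sum_b(1-\Var_{\pi_b}P)_+\le\frac1N\sum_b(1+\beta-\Var_{\pi_b}P)\le2\eps.$$
Put $t_b=\pi_b(\T)$. By Lemma \ref{Lblock}(d) and Cauchy--Schwarz,
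$$\frac1N\sum_b(q-t_b)_+\le w\sqrt{2\eps}+\beta=o(1).$$
On the other hand, finiteness of $y$ gives $N^{-1}\sum t_b\to\nu(\T)=q+o(1)$. Together these imply $\limsup_N N^{-1}\sum|t_b-q|=o(1)$. Since $\Var_{\pi_b}Q=t_b(1-t_b)/(q(1-q))$, it follows that $C=1+o(1)$. Hence $v=2/3+o(1)$, and (\ref{theta}) gives
$$\theta\le\frac3{4\sqrt\pi}+o(1)<0.45.$$

\mn
{\em Step 3: $D^0_\A(G)<0$.} For $h=0$ we may take $u=0$. Then $\pi_b=\nu$, $Z=(X,Y)$ and $\tau=1$. By Lemma \ref{Lblock}, $A=1+o(\eps)$, $B=o(\eps)$ and $C=1+o(1)$, so $v=2/3+o(1)$. Let $(X_*,Y_*)$ be the Gaussian limit in Lemma \ref{Llim}(d), and put $J=(2+\eps)X_*+(1+\eps)Y_*$. Then
$$\Cov_\mu(G,{\bf 1}_\A)\to\Cov(J,{\bf 1}_{\{Y_*>0\}})-\eps\Cov(g(Y_*),{\bf 1}_{\{Y_*>0\}}).$$
From the covariance matrix $M\Sigma$ we find
$$\Cov(J,Y_*)=\frac{(2+\eps+B+C)B+(1+\eps-A-B)C}{K}=\Big(\frac13+o(1)\Big)\eps,$$
and therefore
$$\Cov(J,{\bf 1}_{\{Y_*>0\}})=\frac{\Cov(J,Y_*)}{\sqrt{2\pi v}}=\Big(\frac1{\sqrt{12\pi}}+o(1)\Big)\eps.$$
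Next let $\zeta$ be an independent centered Gaussian of variance $2/9$. Sheppard's formula for Gaussian quadrant probabilities gives
\begin{align*}
\Cov(g(Y_*),{\bf 1}_{\{Y_*>0\}})&=\Pr(Y_*-\zeta>0,\ Y_*>0)-\frac14\\
&=\frac1{2\pi}\arcsin\sqrt{\frac v{v+2/9}}=\frac16+o(1).
\end{align*}
Since $\sqrt{12\pi}>6$, the limit of $\Cov_\mu(G,{\bf 1}_\A)$ is negative for large $w$.
\end{proof}

\section{Proof of Theorem \ref{Tmain}(b)}\label{Snr}

We take a smallest example for part (a), delete a variable, and weakly couple two copies of what is left.

Let $n+1$ be the least number of variables for which some strictly NC+ measure $\lambda$ is not NR+. Such measures exist by Section \ref{Sctr}. Index the variables by $0,\ldots,n$. After imposing a field and relabelling, we may assume that $x_0$ has strictly positive covariance with some increasing event in $x=(x_1,\ldots,x_n)$. Let $\mu$ be the law of $x$, which is again strictly NC+. Throughout this section $\A$ and $\B$ denote nontrivial increasing events in $\Omega_n$.

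The function $G(x)=-\lambda(x_0=1\mid x)$ satisfies
\begin{equation}\label{Gprop}
D^h_i(G)\ge0\ \mbox{ for all }h,i,\qquad D^0_\A(G)<0\ \mbox{ for some }\A.
\end{equation}
Minimality of $n$ gives a $c>0$ such that
\begin{equation}\label{snr}
L_{\mu^h}(i,\A)\le-c\quad\mbox{for all $h$, all $i$, and all $\A$ not depending on $x_i$.}
\end{equation}
Indeed, for small $c$ the measure proportional to $\mu\exp(cx_i{\bf 1}_\A)$ is strictly NC+, and hence NR+. Under any field, its value of $L(i,\A)$ exceeds that of $\mu$ by exactly $c$.

\begin{lemma}\label{LH}
There is a function $H$ with $\inf_{h,\A}D^h_\A(H)>0$.
\end{lemma}

\begin{proof}
Write $x^{i,s}$ for $x$ with its $i$th coordinate set to $s$. Let
$$H=\sum_iH_i,\qquad H_i(x)=x_i\,\mu(x^{i,0})/\mu(x).$$
Fix $h$ and $\A$, and put $\A^{i,s}=\{x:x^{i,s}\in\A\}$. The probability measure proportional to $H_i\mu^h$ is the law of $x^{i,1}$ when $x$ has law $\mu^h(\cdot\mid x_i=0)$. Thus
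\begin{align*}
\Cov_{\mu^h}(H_i,{\bf 1}_\A)&=\E_{\mu^h}H_i\cdot\big[\mu^h(\A^{i,1}\mid x_i=0)-\mu^h(\A)\big]\\
&\ge\E_{\mu^h}H_i\cdot\mu^h(x_i=0)\,\mu^h(\A^{i,1}\setminus\A^{i,0}\mid x_i=0).
\end{align*}
For the inequality, split $\mu^h(\A)$ according to the value of $x_i$, and note that $\mu^h(\A^{i,1}\mid x_i=1)\le\mu^h(\A^{i,1}\mid x_i=0)$ by (\ref{snr}).

Let $\pi$ be the product measure proportional to $e^{h\cdot x}$, with marginals $p_i$. The ratio $\mu^h/\pi$ is bounded above and below by positive constants independent of $h$, and so is $H_i$ on $\{x_i=1\}$. By the Efron--Stein inequality, there are therefore $c_1,c_2>0$, depending only on $\mu$, with
\begin{align*}
\Cov_{\mu^h}(H,{\bf 1}_\A)&\ge c_1\sum_ip_i(1-p_i)\,\pi(\A^{i,1}\setminus\A^{i,0})\\
&\ge c_1\pi(\A)\pi(\bar\A)\ \ge\ c_2\,\mu^h(\A)\mu^h(\bar\A).\qedhere
\end{align*}
\end{proof}

Put $\rho(h,\A)=D^h_\A(G)/D^h_\A(H)$. This ratio is bounded by Lemma \ref{LH}. By (\ref{Gprop}) its infimum is a negative number $-t$, while $\rho(h,i)\ge0$ for all $h$ and $i$. On $\Omega_n\times\Omega_n$ define
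\begin{gather*}
F(x,y)=G(x)H(y)+H(x)G(y)+\tfrac32\,t\,H(x)H(y),\\
\sigma(x,y)\propto\mu(x)\mu(y)e^{-\delta F(x,y)},
\end{gather*}
with $\delta>0$ small. By (\ref{pert}), under the field $(h,h')$ we have, uniformly,
\begin{equation}\label{tensor}
L(x\in\A,\ y\in\B)=-\delta D^h_\A(H)D^{h'}_\B(H)\big[\rho(h,\A)+\rho(h',\B)+\tfrac32t\big]+O(\delta^2).
\end{equation}
Fix $(h_*,\A_*)$ with $\rho(h_*,\A_*)<-3t/4$. Taking $\A=\B=\A_*$ shows that $\sigma^{(h_*,h_*)}$ is not NA when $\delta$ is small. External fields preserve NR+, so it remains to prove that $\sigma$ is NR+.

Fix a field $(h,h')$, and let $\Pr$ and $\E$ refer to $\sigma^{(h,h')}$. By symmetry we need only consider a variable $x_i$ and an increasing event ${\cal C}\subseteq\Omega_n\times\Omega_n$ not depending on $x_i$. When $\A=\{x_i=1\}$, the bracket in (\ref{tensor}) is at least $t/2$. So if $\delta$ is small, independently of the field, $x_i$ is negatively correlated with every increasing event in $y$. Hence it is negatively correlated with every increasing function of $y$.

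Let ${\cal C}_y=\{x:(x,y)\in{\cal C}\}$, and for $s=0,1$ let $\phi_s(y)=\mu^h({\cal C}_y\mid x_i=s)$. Let $\phi(y)$ be the number whose log-odds is the average of those of $\phi_0(y)$ and $\phi_1(y)$. If ${\cal C}_y$ is trivial, let $\phi(y)$ be their common value. Then $\phi$ is increasing, since $\phi_0$ and $\phi_1$ are.

When ${\cal C}_y$ is nontrivial, (\ref{snr}) says that the log-odds of $\phi_0(y)$ exceeds that of $\phi_1(y)$ by at least $c$. The log-odds of $\Pr({\cal C}\mid y,x_i=s)$ is within $2\delta\|F\|$ of that of $\phi_s(y)$. So if $4\delta\|F\|\le c$, then for every $y$,
$$\Pr({\cal C}\mid y,x_i=1)\le\phi(y)\le\Pr({\cal C}\mid y,x_i=0).$$
It follows that
$$\Pr({\cal C}\mid x_i=1)\le\E[\phi\mid x_i=1]\le\E[\phi\mid x_i=0]\le\Pr({\cal C}\mid x_i=0),$$
as required. \qed

\section{Forests}\label{Sforest}

Here we prove Theorem \ref{Tfm}(b). It is enough to find a graph and an increasing {\em function} $F$ of its edge sets such that, for a uniform forest, $\Cov(F,x_e)<0$ for every edge $e$. To see this, take $J$ disjoint copies of the graph, and let $\A$ be the event that the $J$ values of $F$ sum to at least $J\,\E F$. By symmetry among the copies and the central limit theorem, as $J\to\infty$,
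$$\sqrt J\,\Cov({\bf 1}_\A,x_e)\to\frac{\Cov(F,x_e)}{\sqrt{2\pi\Var F}}<0.$$

Let $H$ be a 4-cycle with two pendant edges at each vertex, and let $T$ be its set of eight leaves. The {\em type} of a pair of leaves is the distance, $0$, $1$ or $2$, between their neighbors on the cycle. A set of edges of $H$ partitions $T$ by connectivity. Its {\em rank} is $8$ minus the number of parts, so a set of rank $1$ joins exactly one pair of leaves.

Fix a pair of type $d$, and consider the forests of $H$ of rank $1$ that join it. Give weight $s$ to each cycle edge, and weight $t$ to each pendant edge other than the two at the given leaves. Among the components formed by the chosen cycle edges, the one that joins the pair carries no further pendant edge. Any other, with $j$ vertices, contributes a factor $1+2jt$. The generating polynomials are therefore
\begin{align*}
f_0&=(1+2t)^3+4s(1+2t)(1+3t)+s^2(6+20t)+4s^3,\\
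f_1&=s(1+2t)^2+s^2(3+8t)+4s^3,\\
f_2&=2s^2(1+2t)+4s^3.
\end{align*}
At $s=t=1$, the matrix with rows $(f_d,\partial_sf_d,\partial_tf_d)$ is
$$\begin{pmatrix}105&112&142\\24&43&20\\10&24&4\end{pmatrix},$$
which has determinant $40$. So the vectors $(1,1,1)$, $m_1=(\partial_sf_d/f_d)_d$ and $m_2=(\partial_tf_d/f_d)_d$, evaluated at $s=t=1$, are linearly independent.

Our graph consists of $N$ copies of $H$ that share the set $T$ and are otherwise disjoint. In any forest of this graph the ranks of the copies sum to at most $7$, and copies of rank $0$ put no constraint on the others. So the number of forests with exactly $j$ copies of positive rank is $\binom Njz^{N-j}\kappa_j$, where $z$ and $\kappa_j$ do not depend on $N$, $\kappa_7>0$, and $\kappa_j=0$ for $j>7$. With probability $1-O(1/N)$, then, seven copies have rank $1$ and the others have rank $0$. On this event the seven joined pairs form a spanning tree on $T$, whose law has full support and does not depend on $N$.

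Let ${\bf n}=(n_0,n_1,n_2)$ count the edges of this random tree by type. Its entries sum to $7$. It takes the values $(1,4,2)$, $(0,5,2)$ and $(0,4,3)$, as one sees from a star with at most one leaf reattached. So the kernel of its covariance matrix is spanned by $(1,1,1)$. By the linear independence above, there is a $c=(c_0,c_1,c_2)$ with
$$\Cov(c\cdot{\bf n},\,m_1\cdot{\bf n})=\Cov(c\cdot{\bf n},\,m_2\cdot{\bf n})=-1.$$

Assign to a set of edges of $H$ its rank times $\max_d|c_d|$, plus $c_d$ if it has rank $1$ and joins a pair of type $d$. This is an increasing function, since adding an edge either preserves the partition of $T$ or raises the rank by one. Let $F$ be its sum over the $N$ copies.

Let $R_1$ and $R_2$ be the numbers of cycle edges and pendant edges in a uniform forest. Given the $N$ partitions of $T$, the forest in each copy is uniform among those inducing its partition. So $F$ and the conditional expectation of $R_l$ are within $O(1)$ of constants. On the event of probability $1-O(1/N)$ described above, they equal $c\cdot{\bf n}$ and $m_l\cdot{\bf n}$ up to additive constants. Hence $\Cov(F,R_l)\to-1$ for $l=1,2$.

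Finally, automorphisms of $H$ and permutations of the copies preserve $F$, and they act transitively on the cycle edges and on the pendant edges. So for large $N$ we have $\Cov(F,x_e)<0$ for every edge $e$. \qed

\end{document}
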